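\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,mathtools,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Tr}{Tr}
\title{\normalsize\MakeUppercase{Endpoint well-posedness for the Boussinesq equation through a Miura map}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen and Shan that the good Boussinesq system is globally well posed for small data in $H^{-1/2}\times H^{-3/2}$, on the line and on the circle. A Miura map with a nonzero background identifies a neighborhood of zero in this space with a neighborhood of zero in $H^{1/2}$. In the new variable the system is a nonresonant quadratic Schr\"odinger equation with conserved $L^2$ norm, and Bourgain's $L^4$ inequality solves it globally. This construction of the flow uses neither endpoint bilinear estimates nor commuting flows, and it is the same on both domains. The perturbation determinant is needed only for the invariant set, and Kishimoto's local theory only for the assertions about his function space.
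\end{abstract}

\section{Introduction}\label{sec:intro}
Let $\mathbb M$ be $\mathbb R$ or $\mathbb T=\mathbb R/(2\pi\mathbb Z)$. The good Boussinesq equation $u_{tt}-u_{xx}+u_{xxxx}+(u^2)_{xx}=0$ on $\mathbb M$ comes from the first-order system
\begin{equation}\label{eq:GB}
\begin{cases}
u_t=\partial_xv,\\
v_t=\partial_x(u-u_{xx}-u^2),
\end{cases}
\qquad U=(u,v),\quad U(0)=U_0,
\end{equation}
for two real functions. Its phase spaces are $X^s=H^s(\mathbb M)\times H^{s-1}(\mathbb M)$, and our subject is the endpoint space
\[
X=X^{-1/2}=H^{-1/2}\times H^{-3/2}.
\]
To treat both domains at once, we put $X_0=X$ on the line and let $X_0$ be the subspace on which $u$ and $v$ have mean zero on the circle.

\subsection{Earlier results}\label{subsec:earlier}
The local theory began with Bona and Sachs \cite{BS}. Linares \cite{Li} obtained local solutions at the $L^2$ level and small global solutions in the energy space, while Sachs \cite{Sa} showed that large solutions can blow up. Farah \cite{Fa} and Farah and Scialom \cite{FS} reached $s>-1/4$ on the line and the circle. The thresholds were lowered to $s>-1/2$ on the line by Kishimoto and Tsugawa \cite{KTs} and to $s>-3/8$ on the circle by Oh and Stefanov \cite{OS}. Kishimoto \cite{Ki} proved that the scalar equation is locally well posed at $s=-1/2$ and ill posed below. The usual bilinear estimates in Bourgain spaces fail for $s<-1/4$, so his proof requires a modified space. On the line, his theorem does not directly control the low frequencies of $v$.

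Small-data global well-posedness of \eqref{eq:GB} in $X$ was proved independently by Harrop-Griffiths \cite{HG}, on the line, and by Chen and Shan \cite{CS}, on the line and the circle. Both papers obtain a priori bounds from a perturbation determinant, following Killip, Vi\c{s}an, and Zhang \cite{KVZ}; see also Koch and Tataru \cite{KTa}. They differ in how the solutions are constructed. Harrop-Griffiths proves new endpoint bilinear estimates for the system in spaces similar to Kishimoto's. Chen and Shan use the commuting flows of Killip and Vi\c{s}an \cite{KV} on the line and iterate Kishimoto's theorem on the circle.

Miura maps for Boussinesq equations are classical. They come from factoring the third-order Lax operator; see Fordy and Gibbons \cite{FG}, Adler \cite{Ad}, and also Pavlov \cite{Pa}. Charlier and Lenells \cite{CL} constructed such a map from the quadratic derivative Schr\"odinger equation to the good Boussinesq equation without the term $u_{xx}$. Gr\"unrock \cite{Gr} had proved that this Schr\"odinger equation is globally well posed in $L^2$. Klaus \cite[Section 7]{Kl} asked whether the map can be inverted after a modification, and whether it produces Boussinesq solutions of negative regularity. For KdV, adding a constant background to the Miura variable is Gardner's device \cite{MGK}, and the Miura map has been used at low regularity in \cite{CKSTT,KPST,BK}, among other works. The contribution of this paper is to show that the same device gives the endpoint flow of \eqref{eq:GB}.

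\subsection{Main results}\label{subsec:main}
The statement involves the spectral functional of \cite{CS}. For $k\ge1$, put $z_k=k^3-k/4$, and let
\[
L_0=\partial_x^3-\tfrac14\partial_x,\qquad
V_U=\tfrac12u\,\partial_x+\tfrac14u_x+\tfrac1{4\sqrt3}v,\qquad L=L_0+V_U.
\]
For $z=\pm z_k$, define $T_z=(L_0-z)^{-1/2}$ and $B_z(U)=T_zV_UT_z$ on $L^2(\mathbb M)$, and set
\begin{equation}\label{eq:A}
\begin{gathered}
A_z(U)=\log\det{}_2(I+B_z(U))=\sum_{n\ge2}\frac{(-1)^{n+1}}n\Tr B_z(U)^n,\\
\mathscr S_R(U)=-\frac12\int_R^\infty k\,[A_{z_k}(U)+A_{-z_k}(U)]\,dk,\qquad
\mathscr S=\mathscr S_1.
\end{gathered}
\end{equation}
Lemma~\ref{lem:coercive} provides constants $0<\gamma\le\Gamma$ such that
\begin{equation}\label{eq:coercive}
\gamma\|U\|_X^2\le\mathscr S(U)\le\Gamma\|U\|_X^2
\end{equation}
for all small $U\in X_0$. Any such pair of constants may be used below.

For $U_0\in X^{11/2}$, let $\Phi_E^tU_0$ be the maximal solution of \eqref{eq:GB} in $C_tX^{11/2}$. It exists and is unique because the linear flow is unitary on $X^{11/2}$ and the map $U\mapsto(0,\partial_x(u^2))$ is Lipschitz on bounded subsets of that space. The class $\mathcal K_\lambda$ and its local source $\mathcal Q(U)$ are recalled in Definition~\ref{def:K}.

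\begin{theorem}\label{thm:main}
Let $\mathbb M=\mathbb R$ or $\mathbb T$. Fix $\lambda$ sufficiently large and then $\varepsilon>0$ sufficiently small. The set
\[
\mathcal D=\{U\in X_0:\|U\|_X<\varepsilon,\ \mathscr S(U)<\gamma\varepsilon^2/4\}
\]
is an open neighborhood of zero in $X_0$, and there is a continuous map $\Phi:\mathbb R\times\mathcal D\to\mathcal D$ such that the following statements hold for all $U_0,U_1\in\mathcal D$ and $T>0$.
\begin{enumerate}
\item We have $\Phi^0=\mathrm{id}$, $\Phi^{t+s}=\Phi^t\Phi^s$, and
\[
\sup_{t\in\mathbb R}\|\Phi^tU_0\|_X<\varepsilon/2,\qquad
\sup_{|t|\le T}\|\Phi^tU_0-\Phi^tU_1\|_X\le C_T\|U_0-U_1\|_X.
\]
If $U_0\in X^{j-1/2}$ for an integer $j\ge0$, then $\Phi^\cdot U_0\in C(\mathbb R;X^{j-1/2})$.
\item The functionals $A_{\pm z_k}$ and $\mathscr S_R$ are conserved for all $k,R\ge1$. If $U_{0,n}\in\mathcal D\cap X^{11/2}$ and $U_{0,n}\to U_0$ in $X$, then the solutions $(u_n,v_n)=\Phi_E^\cdot U_{0,n}$ are global and converge to $U=(u,v)=\Phi^\cdot U_0$ in $C([-T,T];X)$.
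\item The sources $\partial_x(u_n^2)$ converge in $H^{-1}_{\rm loc}(\mathbb R;H^{-7/2})$ to a limit $\mathcal N(U)$ that does not depend on the sequence, and
\[
u_t=\partial_xv,\qquad v_t=\partial_x(u-u_{xx})-\mathcal N(U)
\]
in the sense of distributions.
\item On every open interval $I\ni0$, the trajectory $U$ is the only element of $\mathcal K_\lambda(I)$ with datum $U_0$. Its source satisfies $\partial_x\mathcal N(U)=-(1-\partial_x^2)\mathcal Q(U)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains both main theorems of \cite{CS}, namely Theorems 1.1 and 1.3 there. Their periodic norms use the measure $dx/(2\pi)$, so their constants are $r=\varepsilon/\sqrt{2\pi}$ and $c_2=4\pi\gamma$. By \eqref{eq:coercive}, $\mathcal D$ contains the open ball of radius $\frac\varepsilon2\sqrt{\gamma/\Gamma}$ in $X_0$. On the line, Lipschitz dependence and persistence of regularity are due to \cite{HG}. That paper also treats every real $s\ge-1/2$ and the long-wave limit, which we do not discuss.
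\end{remark}

\begin{remark}
Global existence, Lipschitz dependence, and persistence are proved in Proposition~\ref{prop:flow} without the determinant. They hold for all small data in $X$, including periodic data with nonzero means.
\end{remark}

\subsection{Proof strategy}\label{subsec:strategy}
Given a complex function $q$, put $h=\Re q$ and $f=\frac12+\Im q$, and define $\mathcal M(q)=(u,v)$ by
\begin{equation}\label{eq:miura}
\begin{aligned}
u&=\tfrac12-4f_x-2f^2-2h^2,\\
v&=-4\bigl(h_{xx}+3fh_x+f_xh+2f^2h-\tfrac23h^3\bigr).
\end{aligned}
\end{equation}
This map sends solutions of the modified equation
\begin{equation}\label{eq:mod}
q_t-iq_{xx}=\partial_x(i\bar q-\bar q^{\,2})
\end{equation}
to solutions of \eqref{eq:GB}. Writing $\Psi$ for the flow of \eqref{eq:mod}, we define
\begin{equation}\label{eq:conj}
\Phi^t=\mathcal M\circ\Psi^t\circ\mathcal M^{-1}.
\end{equation}

Two facts make this possible. First, $\mathcal M:H^{1/2}\to X$ is a diffeomorphism near zero. The constant $\frac12$ in $f$ makes its linear part invertible at all frequencies, including zero, so the low frequencies of $v$ need no separate treatment. Second, \eqref{eq:mod} is easy to solve in $H^{1/2}$. Its right side contains only $\bar q$, so the resonance function is a sum of squares and compensates for the derivative. The resulting lifespan depends only on the $L^2$ norm, which is conserved. In the construction of the flow, the endpoint exponent enters only through the fixed-time product estimate \eqref{eq:product}.

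The invariance of $\mathcal D$ requires \eqref{eq:coercive} and conservation of $A_z$. These facts are due to \cite{CS,HG}, and we include short proofs. Part (4) is a statement about Kishimoto's space, and it follows by comparing $\Phi$ with his solution map on smooth data. Parts (1)--(3) do not use his theorem; their only dispersive input is \eqref{eq:L4}.

\subsection{Notation}\label{subsec:notation}
We write $\widehat F$ and $\widetilde F$ for the unitary Fourier transforms in space and in spacetime. On the circle, an integral in a spatial frequency means a sum over $\mathbb Z$. We put $\langle\xi\rangle=(1+\xi^2)^{1/2}$. A datum is \emph{smooth} if it belongs to every Sobolev space, and a solution is smooth if it is $C^\infty$ in time with values in every Sobolev space. Functions are identified with their multiplication operators, and $\|\cdot\|_{\rm HS}$ is the Hilbert--Schmidt norm.

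The remaining notation is needed only for part (4). Let $\mathbb M_\lambda$ be $\mathbb R$ or $\mathbb R/(2\pi\lambda\mathbb Z)$, the latter with frequency measure $\lambda^{-1}\sum_{\xi\in\mathbb Z/\lambda}$. With $\sigma=\langle\tau+\xi^2\rangle$ and $\nu=\langle\xi\rangle$, Kishimoto's space $W$ on $\mathbb R\times\mathbb M_\lambda$ has the norm
\begin{align*}
\|b\|_W={}&\|\mathbf1_{\sigma\lesssim\nu}\,\nu^{-1/2}\sigma\widetilde b\|_2
+\|\mathbf1_{\nu\lesssim\sigma\lesssim\nu^2}\,\nu^{1/2}\widetilde b\|_2\\
&+\sum_{M\ge1\text{ dyadic}}\|\mathbf1_{\sigma\sim M,\ \sigma\gtrsim\nu^2}\,\nu^{1/2}\widetilde b\|_2
+\|\mathbf1_{\sigma\gg\nu^2}\,\nu^{-1/2}\widetilde b\|_{L^2_\xi L^1_\tau}.
\end{align*}
The space of restrictions to a time interval $I$ is $W(I)$. By \cite[Lemma 2.1 and Proposition 2.4]{Ki}, we have $H^2(\mathbb R\times\mathbb M_\lambda)\hookrightarrow W\hookrightarrow C_tH^{-1/2}$, and
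\[
Q_\lambda(b)=-\lambda^2\partial_y^2(1-\lambda^2\partial_y^2)^{-1}(\Re b)^2
\]
extends from $H^2(\mathbb R\times\mathbb M_\lambda)$ to a continuous map from $W$ to distributions. Mollification shows that $Q_\lambda(b)|_I$ depends only on $b|_I$.

\begin{definition}\label{def:K}
For $U\in C(I;X_0)$ and $t_0\in I$, put
\begin{equation}\label{eq:b}
w=u+i(1-\partial_x^2)^{-1}v_x,\qquad b(t,y)=\lambda^{-2}w(t_0+\lambda^{-2}t,y/\lambda).
\end{equation}
We say that $U\in\mathcal K_\lambda(I)$ if, for every $t_0\in I$, there is an open interval $J\ni0$ on which $b\in W(J)$ and $b$ solves the Duhamel form of
\begin{equation}\label{eq:local}
ib_t+b_{yy}=\tfrac12\lambda^{-2}(b-\bar b)-Q_\lambda(b).
\end{equation}
Near $t_0$, the local source is $\mathcal Q(U)(t,x)=\lambda^4Q_\lambda(b)(\lambda^2(t-t_0),\lambda x)$.
\end{definition}

Section~\ref{sec:prelim} lists the tools. The determinant is treated in Section~\ref{sec:spectral}. Section~\ref{sec:modified}, which is independent of Section~\ref{sec:spectral}, constructs $\Psi$ and $\mathcal M^{-1}$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:global}.

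\section{Preliminaries}\label{sec:prelim}

\subsection{Traces, products, and the Lax identity}
If $K_1,\dots,K_n$ are Hilbert--Schmidt operators and $n\ge2$, then in terms of their Fourier kernels
\begin{equation}\label{eq:cycle}
\Tr(K_1\cdots K_n)=\int K_1(p_1,p_2)\cdots K_n(p_n,p_1)\,dp_1\cdots dp_n.
\end{equation}
The integral converges absolutely and is bounded by $\prod_j\|K_j\|_{\rm HS}$; see \cite{Si}.

Since $\langle\xi+\eta\rangle\lesssim\langle\xi\rangle\langle\eta\rangle$, Young's inequality gives
\[
\|F\varphi\|_{H^{1/2}}\lesssim\|F\|_{H^{1/2}}\|\langle\xi\rangle^{1/2}\widehat\varphi\|_1
\lesssim\|F\|_{H^{1/2}}\|\varphi\|_{H^{3/2}}.
\]
By duality,
\begin{equation}\label{eq:product}
\|FG\|_{H^{-3/2}}\lesssim\|F\|_{H^{1/2}}\|G\|_{H^{-1/2}}.
\end{equation}

For functions $a$ and $c$, the Leibniz rule gives
\[
[\partial_x^2+\tfrac23a,\ \partial_x^3+a\partial_x+c]
=(2c_x-a_{xx})\partial_x+c_{xx}-\tfrac23a_{xxx}-\tfrac23aa_x.
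\]
Taking $a=\frac12u-\frac14$ and $c=\frac14u_x+\frac1{4\sqrt3}v$, we obtain the Lax identity, which goes back to Zakharov \cite{Za}:
\begin{equation}\label{eq:lax}
[P,L]=V_{(v_x,\ \partial_x(u-u_{xx}-u^2))},\qquad P=\sqrt3\,\partial_x^2+\tfrac1{\sqrt3}u.
\end{equation}
Thus \eqref{eq:GB} is equivalent to $L_t=[P,L]$.

\subsection{Two dispersive results}
The first is Bourgain's inequality \cite{Bo},
\begin{equation}\label{eq:L4}
\|F\|_{L^4(\mathbb R\times\mathbb M)}\lesssim\|\langle\tau+\xi^2\rangle^{3/8}\widetilde F\|_2.
\end{equation}
A short proof by Cauchy--Schwarz, valid on both domains, is given in \cite[Lemma 3.1]{Ki}.

The second is Kishimoto's local theorem \cite[Theorem 1.1(I)]{Ki}, in the rescaled form in which it is proved in Section~2 of that paper. It is used only in Section~\ref{subsec:class}.

\begin{proposition}[Kishimoto]\label{prop:kishimoto}
For every sufficiently large $\lambda$ there is $\delta>0$ with the following property. If $\|b_0\|_{H^{-1/2}(\mathbb M_\lambda)}\le\delta$, then the Duhamel form of \eqref{eq:local} has a solution $\mathsf S(b_0)\in W((-1,1))$ with datum $b_0$, and the map $\mathsf S$ is Lipschitz. If $J\subset(-1,1)$ is an open interval containing zero, then every solution in $W(J)$ with datum $b_0$ is the restriction of $\mathsf S(b_0)$.
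\end{proposition}

\section{Spectral coercivity and conservation}\label{sec:spectral}
Let $z=\pm z_k$ and $\alpha(p)=p^3+p/4$. The resolvent $R_z=(L_0-z)^{-1}$ has symbol
\[
m_z(p)=\frac1{-i\alpha(p)-z}=\frac{-z+i\alpha(p)}{z^2+\alpha(p)^2},\qquad
|m_z(p)|\sim(k+|p|)^{-3}.
\]
The Fourier kernel of $V_U$ is $(2\pi)^{-1/2}\mathsf v(p,\eta)$, where
\[
\mathsf v(p,\eta)=\tfrac i4(p+\eta)\widehat u(p-\eta)+\tfrac1{4\sqrt3}\widehat v(p-\eta).
\]

\subsection{Coercivity}
We compute the quadratic term by the frequency shift used for the circle in \cite[Section 6.1]{CS}. It works equally well on the line.

\begin{lemma}\label{lem:coercive}
There is $\varepsilon_1>0$ such that the following hold on $\{U\in X_0:\|U\|_X<\varepsilon_1\}$ for all $k,R\ge1$: $\|B_{\pm z_k}(U)\|_{\rm HS}\le\frac12$, the functionals $A_{\pm z_k}$ and $\mathscr S_R$ are real and continuous, and \eqref{eq:coercive} holds.
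\end{lemma}

\begin{proof}
We bound $B_z$ first and then evaluate the quadratic part of $\mathscr S$.

With $\xi=p-\eta$,
\[
\|B_z(U)\|_{\rm HS}^2\lesssim\iint
\frac{(p+\eta)^2|\widehat u(\xi)|^2+|\widehat v(\xi)|^2}{(k+|p|)^3(k+|\eta|)^3}\,d\xi\,d\eta.
\]
By symmetry we may restrict to $|p|\ge|\eta|$, where $|p+\eta|\le2|p|$ and $k+|p|\gtrsim\langle\xi\rangle$. Integration in $\eta$ gives
\begin{equation}\label{eq:HS}
\|B_z(U)\|_{\rm HS}\lesssim k^{-1}\|U\|_X.
\end{equation}
Hence the series \eqref{eq:A} converges uniformly on a small ball. By \eqref{eq:cycle}, its terms do not depend on the choice of the square root $T_z$. They are real, since reversing all frequencies conjugates $m_z$ and $\mathsf v$. The terms with $n\ge3$ sum to $O(k^{-3}\|U\|_X^3)$, so their contribution to $\mathscr S_R$ is continuous and $O(\|U\|_X^3)$.

Put $m=m_{z_k}$ and $J_j(\xi)=\int(2p+\xi)^jm(p)m(p+\xi)\,dp$. Then
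\[
\Tr B_{z_k}^2=\frac1{2\pi}\int\Bigl[-\frac{J_2}{16}|\widehat u|^2
+\frac{iJ_1}{8\sqrt3}\Re(\widehat u\,\overline{\widehat v})+\frac{J_0}{48}|\widehat v|^2\Bigr]d\xi.
\]
Since $m_{-z}(-p)=-m_z(p)$, the formula for $\Tr B_{-z_k}^2$ differs only in the sign of $J_1$. As $U\in X_0$, we need only consider $\xi\ne0$. Let
\[
d_\pm=\tfrac14\bigl[3(2p\pm\xi)^2+\langle\xi\rangle^2\bigr]\sim p^2+\langle\xi\rangle^2.
\]
From $\alpha(p+\xi)-\alpha(p)=\xi d_+$ we get
\begin{equation}\label{eq:shift}
m(p+\xi)-m(p)=i\xi\,d_+\,m(p)m(p+\xi).
\end{equation}
Integrating \eqref{eq:shift} in $p$ gives $3J_2=-\langle\xi\rangle^2J_0$. Dividing it by $i\xi d_+$, integrating, and shifting $p$ in the first term gives
\[
J_0=\frac1{i\xi}\int m(p)\Bigl(\frac1{d_-}-\frac1{d_+}\Bigr)dp
=-6i\int\frac{p\,m(p)}{d_+d_-}\,dp
=6\int\frac{p\,\alpha(p)\,dp}{(z_k^2+\alpha(p)^2)\,d_+d_-}.
\]
The last integrand is nonnegative. The quadratic part of $\mathscr S_R$ is therefore the nonnegative form
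\begin{equation}\label{eq:quadratic}
\frac1{192\pi}\int\Bigl(\int_R^\infty kJ_0\,dk\Bigr)
\bigl(\langle\xi\rangle^2|\widehat u|^2+|\widehat v|^2\bigr)\,d\xi.
\end{equation}
Since $\int_1^\infty k(k+|p|)^{-6}\,dk\sim\langle p\rangle^{-4}$, we have
\[
\int_1^\infty kJ_0\,dk\sim\int\frac{p^2}{\langle p\rangle^2}\,
\frac{dp}{(p^2+\langle\xi\rangle^2)^2}\sim\langle\xi\rangle^{-3};
\]
for the lower bound, keep only $\langle\xi\rangle\le p\le3\langle\xi\rangle$. Thus \eqref{eq:quadratic} is a bounded form on $X_0$ for every $R\ge1$, and it is comparable to $\|U\|_X^2$ for $R=1$. Taking $\varepsilon_1$ small absorbs the cubic remainder.
\end{proof}

\subsection{Conservation}
As in \cite{KVZ}, the time derivative of the trace series telescopes.

\begin{lemma}\label{lem:conserved}
Let $U$ be a smooth solution of \eqref{eq:GB} on an interval, with values in the ball of Lemma~\ref{lem:coercive}. Then $A_{\pm z_k}(U(t))$ and $\mathscr S_R(U(t))$ are constant for all $k,R\ge1$.
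\end{lemma}

\begin{proof}
It suffices to treat $A_z$ for a fixed $z=\pm z_k$. Write $V=V_U$, $m=m_z$, and $K=VR_z$. If $D$ is a differential operator of order at most two with $L^2$ coefficients, then $DR_z$ is Hilbert--Schmidt, because $\langle p\rangle^2m\in L^2$. For such $D$ and $n\ge1$, put $\ell_n(D)=\Tr(K^nDR_z)$. By \eqref{eq:cycle}, $\Tr B_z^{n+1}=\Tr K^{n+1}$. Hence \eqref{eq:lax} gives
\[
\frac d{dt}\frac{\Tr B_z^{n+1}}{n+1}=\ell_n(V_t)
=\sqrt3\,\ell_n([\partial_x^2,V])+\tfrac1{\sqrt3}\ell_n([u,L_0])+\tfrac1{\sqrt3}\ell_n([u,V]).
\]

The trace $\ell_n([\partial_x^2,V])$ is the cyclic integral for $\Tr K^{n+1}$ with the extra factor $p_1^2-p_{n+1}^2$. It vanishes on averaging over cyclic permutations of the variables.

Next, $R_z[u,L_0]R_z=[R_z,u]$, so $K[u,L_0]R_z=[K,u]+[u,V]R_z$. Cyclicity of the trace gives
\[
\ell_n([u,L_0])=\ell_{n-1}([u,V]),\qquad n\ge2.
\]
For $n=1$, formula \eqref{eq:cycle} gives
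\[
\ell_1([u,L_0])=\frac1{2\pi}\iint\mathsf v(p+\xi,p)\,\widehat u(-\xi)\,[m(p)-m(p+\xi)]\,dp\,d\xi.
\]
The bracket has $p$-integral zero, and its integral against $2p+\xi$ is $2\xi\int m$. The trace is thus a multiple of $\int\xi|\widehat u|^2\,d\xi$, which is zero.

Summing these identities and using $[u,V]=-\frac12uu_x$, we find
\[
\frac d{dt}\sum_{n=1}^N\frac{(-1)^n}{n+1}\Tr B_z^{n+1}
=\frac{(-1)^N}{\sqrt3}\ell_N([u,V])
=\frac{(-1)^{N+1}}{2\sqrt3}\Tr\bigl(B_z^N\,T_zuu_xT_z\bigr).
\]
The operator $T_zuu_xT_z=B_z(0,4\sqrt3\,uu_x)$ is Hilbert--Schmidt by \eqref{eq:HS}. So the right side is $O(2^{-N})$, locally uniformly in time. Integrate in $t$ and let $N\to\infty$.
\end{proof}

\section{The modified flow and the Miura map}\label{sec:modified}
This section constructs the maps in \eqref{eq:conj}.

\subsection{The modified flow}\label{subsec:modified}
Without the term $i\bar q_x$, equation \eqref{eq:mod} is, up to a sign, the equation solved by Gr\"unrock \cite[Theorem 1.1]{Gr}, and \eqref{eq:bilinear} below is a version of his bilinear estimate. To make both terms small, we build the inverse lifespan $\kappa\ge1$ into the weights. Set
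\[
\mu(\tau,\xi)=\kappa+|\tau+\xi^2|,\qquad
\rho(\tau,\xi)=\kappa^{1/8}\mu^{3/8}+|\xi|\,\mathbf1_{3\mu\ge\xi^2},
\]
\[
\|q\|_{Z^s}=\|\langle\xi\rangle^s\mu^{1/2}\widetilde q\|_2,\qquad
\|F\|_{Y^s}=\|\langle\xi\rangle^s\rho^{-1}\widetilde F\|_2.
\]
Thus $Z^s$ is the usual Bourgain space with modulation exponent $\frac12$. Uniformly in $\kappa$ and $\xi$,
\begin{equation}\label{eq:weights}
\min(\rho,\mu^{1/2})\ge\kappa^{1/8}\mu^{3/8}\ge\kappa^{1/2},\qquad
\rho\lesssim\mu^{1/2},\qquad \int\rho^2\mu^{-2}\,d\tau\lesssim1.
\end{equation}

\begin{lemma}\label{lem:estimates}
There is a linear map $(q_0,F)\mapsto q=\mathcal E(q_0,F)$ such that $q(0)=q_0$, $q_t-iq_{xx}=F$ for $|t|<1/\kappa$, and
\begin{equation}\label{eq:linear}
\|q\|_{Z^s}+\|q\|_{C_b(\mathbb R;H^s)}\le C(\|q_0\|_{H^s}+\|F\|_{Y^s})
\end{equation}
for all $s$, with an absolute constant $C$. Moreover, for $0\le s\le s_*$,
\begin{align}
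\|\partial_x\bar q\|_{Y^s}&\le\kappa^{-1/2}\|q\|_{Z^s},\label{eq:conjugate}\\
\|\partial_x(\bar q_1\bar q_2)\|_{Y^s}&\lesssim_{s_*}\kappa^{-1/4}
\bigl(\|q_1\|_{Z^s}\|q_2\|_{Z^0}+\|q_1\|_{Z^0}\|q_2\|_{Z^s}\bigr).\label{eq:bilinear}
\end{align}
\end{lemma}

\begin{proof}
We define $\mathcal E$ by solving a damped equation and correcting the error. The other two bounds follow from the sign of the resonance function.

Let $\widetilde G=(\kappa+i(\tau+\xi^2))^{-1}\widetilde F$, so that $G_t-iG_{xx}=F-\kappa G$. The last two bounds in \eqref{eq:weights} and Cauchy--Schwarz in $\tau$ give
\[
\|G\|_{Z^s}+\|G\|_{C_b(\mathbb R;H^s)}\lesssim\|F\|_{Y^s}.
\]
Fix $\chi\in C_c^\infty((-2,2))$ with $\chi=1$ on $[-1,1]$, and put
\[
\mathcal E(q_0,F)=G+e^{it\partial_x^2}y,\qquad
y(t)=\chi(\kappa t)\Bigl[q_0-G(0)+\kappa\int_0^te^{-it'\partial_x^2}G(t')\,dt'\Bigr].
\]
This function has the required datum and solves the required equation. Both $y$ and $\kappa^{-1}y_t$ are supported in $|t|\le2/\kappa$ and bounded in $H^s$ by a multiple of $\|q_0\|_{H^s}+\|F\|_{Y^s}$. Since $\mu^{1/2}\le\kappa^{-1/2}\mu$,
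\[
\|e^{it\partial_x^2}y\|_{Z^s}\le\kappa^{1/2}\|y\|_{L^2_tH^s}+\kappa^{-1/2}\|y_t\|_{L^2_tH^s},
\]
and \eqref{eq:linear} follows.

Write $\zeta=(\tau,\xi)$. Since $\mu(\zeta)+\mu(-\zeta)\ge2\xi^2$, one of $\rho(\zeta)$ and $\mu(-\zeta)^{1/2}$ is at least $|\xi|$. The other is at least $\kappa^{1/2}$, which proves \eqref{eq:conjugate}.

Since $\langle\xi_1+\xi_2\rangle^s\lesssim_{s_*}\langle\xi_1\rangle^s+\langle\xi_2\rangle^s$, duality reduces \eqref{eq:bilinear} to
\[
\int_{\zeta_0+\zeta_1+\zeta_2=0}|\xi_0|\prod_{j=0}^2\frac{F_j(\zeta_j)}{\omega_j(\zeta_j)}
\lesssim\kappa^{-1/4}\prod_{j=0}^2\|F_j\|_2,\qquad
\omega_0=\rho,\quad\omega_1=\omega_2=\mu^{1/2},
\]
for $F_j\ge0$. On the domain of integration,
\[
\mu(\zeta_0)+\mu(\zeta_1)+\mu(\zeta_2)\ge\xi_0^2+\xi_1^2+\xi_2^2.
\]
Hence $3\mu(\zeta_j)\ge\xi_0^2$ for some $j$, and then $|\xi_0|\le\sqrt3\,\omega_j(\zeta_j)$. On each of these three regions, cancel $|\xi_0|$ against $\omega_j$ and apply Plancherel and H\"older, with the $j$th factor in $L^2_{t,x}$ and the other two in $L^4_{t,x}$. By \eqref{eq:weights} and \eqref{eq:L4}, the inverse Fourier transform of $F_l/\omega_l$ has $L^4$ norm $\lesssim\kappa^{-1/8}\|F_l\|_2$. This gives the claimed bound.
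\end{proof}

These estimates give a lifespan that depends on the datum only through its $L^2$ norm. No smallness is required.

\begin{proposition}\label{prop:modified}
For every smooth $q_0$, equation \eqref{eq:mod} has a unique global smooth solution $\Psi^tq_0$. For every $s\ge0$, the solution map extends to a map $\Psi:H^s\to C(\mathbb R;H^s)$ which, for each $T>0$, is Lipschitz from bounded subsets of $H^s$ into $C([-T,T];H^s)$.
\end{proposition}

\begin{proof}
We prove uniqueness and conservation of the $L^2$ norm, and then iterate a contraction argument.

If $q_1,q_2\in C_tH^2$ solve \eqref{eq:mod}, integration by parts gives
\[
\frac d{dt}\|q_1-q_2\|_2^2=-\Re\int(\bar q_1+\bar q_2)_x\,(\bar q_1-\bar q_2)^2\,dx.
\]
By Gronwall's inequality, solutions in $C_tH^2$ are unique. For $q_2=0$ the integrand is a derivative, so their $L^2$ norm is constant.

Fix $s_*\ge2$ and $r>0$, and write $F(q)=\partial_x(i\bar q-\bar q^{\,2})$. By Lemma~\ref{lem:estimates}, we can choose $\kappa=\kappa(s_*,r)$ so that
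\begin{equation}\label{eq:difference}
C\|F(q_1)-F(q_2)\|_{Y^s}\le\frac14\|q_1-q_2\|_{Z^s}
+\frac1{8Cr}\|q_1+q_2\|_{Z^s}\|q_1-q_2\|_{Z^0}
\end{equation}
whenever $0\le s\le s_*$ and $\|q_1\|_{Z^0},\|q_2\|_{Z^0}\le2Cr$. Let $q_0\in H^{s_*}$ with $\|q_0\|_2\le r$. The set
\[
\{q:\|q\|_{Z^s}\le2C\|q_0\|_{H^s}\text{ for all }0\le s\le s_*\}
\]
is closed in $Z^0$ by Fatou's lemma. The map $q\mapsto\mathcal E(q_0,F(q))$ preserves it, by \eqref{eq:difference} with $q_2=0$. The case $s=0$ shows that this map contracts in $Z^0$ with constant $\frac34$. Its fixed point solves \eqref{eq:mod} for $|t|\le1/\kappa$ and satisfies
\begin{equation}\label{eq:step-bound}
\|q\|_{C_tH^s}\le2C\|q_0\|_{H^s},\qquad 0\le s\le s_*.
\end{equation}
For two such fixed points, apply \eqref{eq:linear} and \eqref{eq:difference} first with $s=0$ and then with general $s$. This gives
\begin{equation}\label{eq:step-lip}
\|q_1-q_2\|_{C_tH^s}\lesssim_r
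\bigl(1+\|q_1(0)\|_{H^s}+\|q_2(0)\|_{H^s}\bigr)\|q_1(0)-q_2(0)\|_{H^s}.
\end{equation}

Since the $L^2$ norm is conserved, the construction can be repeated in both time directions with the same $\kappa$. By uniqueness, the resulting global solution does not depend on $s_*$ or $r$. It is therefore smooth when $q_0$ is smooth. Finitely many applications of \eqref{eq:step-bound} and \eqref{eq:step-lip} give the Lipschitz bound on $[-T,T]$ for smooth data, and density gives the extension.
\end{proof}

\subsection{The Miura map and its inverse}\label{subsec:miura}
The next lemma is the classical factorization argument \cite{FG,Ad}, written in our normalization.

\begin{lemma}\label{lem:intertwine}
If $q$ is a smooth global solution of \eqref{eq:mod}, then $\mathcal M(q)$ solves \eqref{eq:GB}.
\end{lemma}

\begin{proof}
We check the first equation directly and deduce the second from \eqref{eq:lax}. The imaginary and real parts of \eqref{eq:mod} are
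\begin{equation}\label{eq:fh}
f_t=(h_x+2fh)_x,\qquad h_t=(-f_x+f^2-h^2)_x.
\end{equation}
They imply $ff_t+hh_t=(fh_x-f_xh+2f^2h-\frac23h^3)_x$. Therefore
\[
u_t=-4(f_{xt}+ff_t+hh_t)=v_x.
\]
By \eqref{eq:lax}, it follows that $L_t-[P,L]$ is multiplication by the function
\[
e=\tfrac1{4\sqrt3}\bigl[v_t-\partial_x(u-u_{xx}-u^2)\bigr].
\]

Put $\phi=f+h/\sqrt3$. Expanding the product and using \eqref{eq:miura}, we obtain
\begin{equation}\label{eq:factor}
L=\bigl(\partial_x+f-\tfrac1{\sqrt3}h\bigr)\bigl(\partial_x+\tfrac2{\sqrt3}h\bigr)(\partial_x-\phi).
\end{equation}
Also put
\[
\beta=\sqrt3(\phi_x+\phi^2)+\tfrac1{\sqrt3}u
=h_x+2fh+\tfrac1{\sqrt3}\bigl(-f_x+f^2-h^2+\tfrac12\bigr).
\]
Then $\phi_t=\beta_x$ by \eqref{eq:fh}. Hence there is a function $\theta$ on $\mathbb R^2$, not necessarily periodic, with $\theta_x=\phi$ and $\theta_t=\beta$. The positive function $\psi=e^\theta$ satisfies $\psi_t=P\psi$ by the definition of $\beta$, and $L\psi=0$ by \eqref{eq:factor}. Thus
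\[
0=\partial_t(L\psi)=(L_t-[P,L])\psi=e\psi,
\]
and so $e=0$.
\end{proof}

We now invert $\mathcal M$ at the endpoint. Complex Sobolev spaces are regarded as real Banach spaces.

\begin{lemma}\label{lem:inverse}
For each integer $j\ge0$, the map $\mathcal M:H^{j+1/2}(\mathbb M;\mathbb C)\to X^{j-1/2}$ is Lipschitz on bounded sets. On some ball $\mathcal B=\{U\in X:\|U\|_X<\varepsilon_0\}$, it has a Lipschitz right inverse $\mathcal M^{-1}:\mathcal B\to H^{1/2}$, which maps $\mathcal B\cap X^{j-1/2}$ into $H^{j+1/2}$ for every $j$.
\end{lemma}

\begin{proof}
We apply the inverse function theorem and obtain higher regularity from translation invariance. With $q=h+ig$, formula \eqref{eq:miura} reads
\begin{align*}
u&=-2(2\partial_x+1)g-2g^2-2h^2,\\
v&=-2(2\partial_x+1)(\partial_x+1)h-4\bigl(3gh_x+g_xh+2gh+2g^2h-\tfrac23h^3\bigr).
\end{align*}
The terms $gh_x$ and $g_xh$ are bounded bilinear maps from $H^{1/2}$ into $H^{-3/2}$, by \eqref{eq:product}. The other nonlinear terms are bounded multilinear maps into $L^2$, since $H^{1/2}\hookrightarrow L^4\cap L^6$. So $\mathcal M:H^{1/2}\to X$ is a continuous polynomial map with $\mathcal M(0)=0$. The Leibniz rule gives the same statement for $j\ge1$.

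The symbols $2i\xi+1$ and $i\xi+1$ have modulus comparable to $\langle\xi\rangle$. Hence the linear part of $\mathcal M$ is an isomorphism from $H^{1/2}$ onto $X$. By the inverse function theorem, $\mathcal M$ is injective on a ball about zero, the image of this ball contains a ball $\mathcal B$, and the inverse is $C^\infty$ and Lipschitz on $\mathcal B$.

Translations commute with $\mathcal M$ and preserve both balls, so they commute with $\mathcal M^{-1}$. If $U\in\mathcal B\cap X^{j-1/2}$, the curve $y\mapsto U(\cdot+y)$ is $C^j$ in $X$. Therefore $y\mapsto(\mathcal M^{-1}U)(\cdot+y)$ is $C^j$ in $H^{1/2}$, which means that $\mathcal M^{-1}U\in H^{j+1/2}$.
\end{proof}

\section{The global flow on the line and the circle}\label{sec:global}

\subsection{The flow and its invariant set}
Define $\Phi^t$ on $\mathcal B$ by \eqref{eq:conj}. Its basic properties follow from Section~\ref{sec:modified} alone.

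\begin{proposition}\label{prop:flow}
For every $T>0$, the map $U_0\mapsto\Phi^\cdot U_0$ is Lipschitz from $\mathcal B$ into $C([-T,T];X)$, and $\Phi^0U_0=U_0$. It maps $\mathcal B\cap X^{j-1/2}$ into $C(\mathbb R;X^{j-1/2})$ for every integer $j\ge0$. For $U_0\in\mathcal B\cap X^{11/2}$, the solution $\Phi_E^\cdot U_0$ is global and equals $\Phi^\cdot U_0$.
\end{proposition}

\begin{proof}
The first two sentences follow by combining Proposition~\ref{prop:modified} and Lemma~\ref{lem:inverse}. For the last, approximate $\mathcal M^{-1}U_0$ in $H^{13/2}$ by smooth functions $q_n$. The functions $\mathcal M(\Psi^tq_n)$ solve \eqref{eq:GB} by Lemma~\ref{lem:intertwine}, and they converge to $\Phi^\cdot U_0$ in $C([-T,T];X^{11/2})$ for every $T$. So $\Phi^\cdot U_0$ is a global solution in $C_tX^{11/2}$, and such solutions are unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (1)--(3)]
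We prove invariance for smooth data and pass to the limit. Take $\varepsilon\le\min(\varepsilon_0,\varepsilon_1)$. By Lemma~\ref{lem:coercive}, $\mathcal D$ is an open neighborhood of zero in $X_0$. In particular, smooth data are dense in $\mathcal D$.

Let $U_0\in\mathcal D$ be smooth. Then $U(t)=\Phi^tU_0$ is a smooth solution of \eqref{eq:GB}. It stays in $X_0$, because the means are conserved on the circle. On the largest interval about zero where $\|U(t)\|_X<\varepsilon$, Lemmas~\ref{lem:coercive} and~\ref{lem:conserved} give
\begin{equation}\label{eq:barrier}
\gamma\|U(t)\|_X^2\le\mathscr S(U(t))=\mathscr S(U_0)<\gamma\varepsilon^2/4.
\end{equation}
By continuity this interval is $\mathbb R$. So $A_{\pm z_k}$ and $\mathscr S_R$ are conserved for all time.

For general $U_0\in\mathcal D$, approximation and Proposition~\ref{prop:flow} give $\Phi^tU_0\in X_0$ and $\|\Phi^tU_0\|_X\le\varepsilon/2$. The conservation laws pass to the limit because the functionals are continuous. Hence \eqref{eq:barrier} holds again. It shows that $\Phi^tU_0\in\mathcal D$ and that $\sup_t\|\Phi^tU_0\|_X<\varepsilon/2$. The group law holds for smooth data by uniqueness, and on $\mathcal D$ by continuity. Joint continuity and the remaining assertions of (1) and (2) follow from Proposition~\ref{prop:flow}.

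Finally, the solutions in (2) satisfy
\[
\partial_tu_n=\partial_xv_n,\qquad
\partial_x(u_n^2)=\partial_x(u_n-\partial_x^2u_n)-\partial_tv_n.
\]
Since $(u_n,v_n)\to(u,v)$ in $C([-T,T];X)$ for every $T$, the last expression converges in $H^{-1}_{\rm loc}(\mathbb R;H^{-7/2})$ to $\partial_x(u-u_{xx})-v_t$. This proves (3).
\end{proof}

\subsection{The uniqueness class and the local source}\label{subsec:class}
It remains to compare $\Phi$ with Kishimoto's solution map $\mathsf S$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (4)]
We show that the two maps agree on smooth data and then use their continuity. Fix $\lambda$ and $\delta$ as in Proposition~\ref{prop:kishimoto}. The linear map $U(t_0)\mapsto b(0)$ in \eqref{eq:b} is bounded from $X_0$ to $H^{-1/2}(\mathbb M_\lambda)$. It is injective, because $v_x=0$ forces $v=0$ in $X_0$. Take $\varepsilon$ so small that $\|b(0)\|_{H^{-1/2}}\le\delta$ whenever $U(t_0)\in\mathcal D$.

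We first prove that $U=\Phi^\cdot U_0$ lies in $\mathcal K_\lambda(\mathbb R)$. By the group law, it suffices to consider $t_0=0$. Choose smooth $U_{0,n}\in\mathcal D$ converging to $U_0$, and define $b_n$ and $b$ from $\Phi^\cdot U_{0,n}$ and $U$ by \eqref{eq:b}. For a smooth solution of \eqref{eq:GB},
\[
iw_t+w_{xx}=\tfrac12(w-\bar w)+(1-\partial_x^2)^{-1}\partial_x^2(u^2),
\]
so $b_n$ is a classical solution of \eqref{eq:local}. After a time cutoff it lies in $H^2(\mathbb R\times\mathbb M_\lambda)\subset W$. Thus $b_n=\mathsf S(b_n(0))$ on $(-1,1)$. The left side converges to $b$ in $C_tH^{-1/2}$, and the right side converges to $\mathsf S(b(0))$ in $W((-1,1))$. Hence $b=\mathsf S(b(0))$, which proves membership.

The convergence in $W((-1,1))$ also gives $Q_\lambda(b_n)\to Q_\lambda(b)$ in distributions. Passing to the limit in
\[
\partial_x^2(u_n^2)=-(1-\partial_x^2)\mathcal Q(\Phi^\cdot U_{0,n})
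\]
yields $\partial_x\mathcal N(U)=-(1-\partial_x^2)\mathcal Q(U)$.

Now let $U^*\in\mathcal K_\lambda(I)$ have datum $U_0$. The set of times at which $U^*=U$ is nonempty and closed in $I$. If $t_0$ belongs to it, then $U^*(t_0)=U(t_0)\in\mathcal D$. By Proposition~\ref{prop:kishimoto}, the two functions \eqref{eq:b} agree near time zero, and injectivity gives $U^*=U$ near $t_0$. The set is therefore also open, so it is all of $I$.
\end{proof}

\begin{remark}
The identity in (4) determines $\mathcal N(U)$ from $\mathcal Q(U)$, since $\mathcal N(U)$ takes values in $H^{-7/2}$ on the line and has mean zero on the circle. Hence $\mathcal N(U)$ is the differentiated source used in \cite{CS} on both domains.
\end{remark}

\end{document}
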